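\documentclass[12pt,reqno,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jh}{\hat\jmath}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dimB}{\dim_{\mathrm B}}

\begin{document}
\title[Intermediate dimensions of carpets: a short proof]{A short proof of Kolossv\'ary's bound for the intermediate dimensions of Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary 28A80; Secondary 28A78.\\ \indent
{\em Key words and phrases.} intermediate dimensions, Bedford--McMullen carpet, box dimension}

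\begin{abstract}
Kolossv\'ary proved an explicit upper bound for the $\theta$-intermediate dimensions of a Bedford--McMullen carpet with non-uniform fibres. It lies below the box dimension for all $\theta<1$ and has positive slope at $\theta=1$. We derive his theorem from the inequality $\min\{x,y\}\le x^{1-\lambda}y^{\lambda}$ and the evaluation of one finite sum. No large deviation theorem is used, and the same computation gives a stronger bound, which is exact for $\theta\ge\log_n m$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Hausdorff and box dimensions of a set both measure how cheaply it can be covered, where the \emph{cost} of a cover $\{U_i\}$ at exponent $s$ is $\sum|U_i|^s$ and $|U|$ denotes diameter. The first lets the diameters vary freely and the second makes them equal. Falconer, Fraser and Kempton~\cite{FFK} connected the two by letting the diameters vary within a prescribed window.

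\begin{definition}
Let $F\subset\R^2$ be bounded and non-empty, $0<\theta\le1$ and $0<\delta<1$. A cover of $F$ is \emph{admissible} if all its diameters lie in $[\delta^{1/\theta},\delta]$. Writing $S^s_{\theta,\delta}(F)$ for the infimal cost of such a cover, the \emph{upper and lower $\theta$-intermediate dimensions} are
\[
\overline{\dim}_\theta F=\inf\big\{s:\lim_{\delta\to0}S^s_{\theta,\delta}(F)=0\big\},\qquad
\underline{\dim}_\theta F=\inf\big\{s:\liminf_{\delta\to0}S^s_{\theta,\delta}(F)=0\big\}.
\]
We write $\dim_\theta F$ when they agree. For $\theta=0$ the lower restriction on the diameters is dropped, and both equal the Hausdorff dimension.
\end{definition}

Lowering $\theta$ admits more covers, so both dimensions are non-decreasing in $\theta$.

For Bedford--McMullen carpets, the upper bound in~\cite{FFK} is informative only for small $\theta$. Fraser~\cite{Fr} asked whether the intermediate dimensions stay below the box dimension for all $\theta<1$, and Kolossv\'ary~\cite{K} proved that they do. His proof sorts approximate squares into good and bad ones by a threshold. It counts the bad ones with Cram\'er's theorem, subdivides the good ones and estimates their cost separately, and then tunes the threshold to balance the two estimates. Banaji and Kolossv\'ary~\cite{BK} later found the exact value for every $\theta$, by a considerably longer argument based on the method of types.

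\subsection*{Main contribution}
We prove the main theorem of~\cite{K} without sorting the squares. Each square is either kept or subdivided, whichever is cheaper, and we never determine which. Instead we bound the smaller of the two costs by their weighted geometric mean. The sum of these means over all squares factorises and can be computed exactly.

The choice between keeping and subdividing a square, and the two scales involved, are taken from~\cite[Section~2.3]{K}. Replacing a minimum by a geometric mean is the classical device behind Chernoff's bound in hypothesis testing~\cite{Ch,HR}. What we add is its application to the cost of the cover.

\subsection*{Bedford--McMullen carpets}
Fix integers $n>m\ge2$ and divide $[0,1]^2$ into a grid of rectangles of width $1/m$ and height $1/n$. Select $N$ of them, and let $f_1,\dots,f_N$ be the translates of $(x,y)\mapsto(x/m,y/n)$ that map $[0,1]^2$ onto the selected rectangles. The carpet $\Lambda$ is the non-empty compact set with $\Lambda=\bigcup_i f_i(\Lambda)$.

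\subsubsection*{Notation}
Put $b=\log_n m\in(0,1)$ and $[N]=\{1,\dots,N\}$. Suppose that $M$ columns are occupied. Let $\phi(i)\in[M]$ be the column of $f_i$, and let $N_{\jh}\ge1$ be the number of maps in column $\jh\in[M]$. We assume throughout that the fibres are \emph{non-uniform}, meaning that the $N_{\jh}$ are not all equal. By Bedford~\cite{Be} and McMullen~\cite{Mc},
\begin{equation}\label{eq:box}
m^{\dimB\Lambda}=N^bM^{1-b}.
\end{equation}
Our bound is expressed through the function
\[
G(\lambda)=\lambda\log\frac NM-\log\Big(\frac1M\sum_{\jh=1}^M N_{\jh}^\lambda\Big),\qquad\lambda\in\R .
\]
We have $G(0)=G(1)=0$. Also $G''<0$, since $-G''(\lambda)$ is the variance of $\log N_{\jh}$ under weights proportional to $N_{\jh}^\lambda$. Hence $G>0$ on $(0,1)$.

\subsection{Formal statements}
Let
\[
\overline{\log\mathbf N}=\frac1M\sum_{\jh=1}^M\log N_{\jh},\qquad
I(x)=\sup_{\lambda\in\R}\Big\{\lambda x-\log\Big(\frac1M\sum_{\jh=1}^MN_{\jh}^\lambda\Big)\Big\}.
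\]
The following is~\cite[Theorem~1.2]{K}.

\begin{theorem}[Kolossv\'ary]\label{thm:K}
For $\theta\in[b,1)$ the equation
\begin{equation}\label{eq:Delta}
(1-\theta)\,\Delta=\Big(\frac1\theta-1\Big)\,I\big(\log(N/M)-\Delta\big)
\end{equation}
has exactly one solution $\Delta=\Delta_0(\theta)$ in $\big(0,\log(N/M)-\overline{\log\mathbf N}\big)$, and
\begin{equation}\label{eq:K}
\overline{\dim}_\theta\Lambda\le\dimB\Lambda-\frac{1-\theta}{\log n}\,\Delta_0(\theta)<\dimB\Lambda .
\end{equation}
The derivative of this bound has a strictly positive limit as $\theta\to1$. For $\theta\in[0,b)$, the dimension $\overline{\dim}_\theta\Lambda$ is at most the value of the bound at $b$.
\end{theorem}

We obtain it from a stronger statement with no implicitly defined quantity.

\begin{theorem}\label{thm:main}
For all $\theta\in[b,1)$ and $\lambda\in[0,1]$,
\begin{equation}\label{eq:main}
\overline{\dim}_\theta\Lambda\le\dimB\Lambda-\frac{1-\theta}{\log n}\cdot\frac{G(\lambda)}{\theta+\lambda(1-\theta)} .
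\end{equation}
\end{theorem}

Any single $\lambda\in(0,1)$ answers Fraser's question. For example, if $m=2$, $n=3$ and $(N_1,N_2)=(2,1)$, then $\lambda=1/2$ gives $\overline{\dim}_\theta\Lambda\le\dimB\Lambda-0.026\,(1-\theta)/(1+\theta)$ for $\theta\in[b,1)$. The best $\lambda$ gives the exact dimension, first computed in~\cite{BK}; see Remark~\ref{rem:sharp}.

\subsubsection*{Structure of paper}
Section~\ref{sec:prelim} describes the covers and Section~\ref{sec:proof} proves both theorems. Section~\ref{sec:more} is a supplement that the proofs do not use. It extends the averaging to all $\theta$, and recovers the separate lower bound of~\cite{K} along the way.

\section{Preliminaries}\label{sec:prelim}

Constants in $O(\cdot)$ and $\asymp$ may depend on $\Lambda$, $\theta$ and $s$, but not on $\delta$ or on the level $k$.

\subsection{Approximate squares}
Let $L(k)=\lfloor bk\rfloor$, so that $m^{-k}\le n^{-L(k)}<n\,m^{-k}$. For $\ii=i_1i_2\ldots\in[N]^{\mathbb N}$ write $\jh_\ell=\phi(i_\ell)$. The rectangle $f_{i_1}\circ\dots\circ f_{i_k}([0,1]^2)$ lies in one cell of the grid of width $m^{-k}$ and height $n^{-L(k)}$. This closed cell $B_k(\ii)$ is an \emph{approximate square of level $k$}. It determines, and is determined by, the address
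\[
(i_1,\dots,i_{L(k)},\ \jh_{L(k)+1},\dots,\jh_k).
\]
Its diameter lies between $m^{-k}$ and $2n\,m^{-k}$. Every point of $\Lambda$ lies in $\bigcap_kB_k(\ii)$ for some $\ii$. By~\eqref{eq:box}, the family $\cB_k$ of level $k$ squares satisfies
\begin{equation}\label{eq:count}
\#\cB_k=N^{L(k)}M^{k-L(k)}\asymp m^{k\dimB\Lambda}.
\end{equation}

\subsection{Covering strategy}
Given $\theta\in(0,1)$ and a small $\delta$, put
\[
K=\big\lceil\log_m(2n/\delta)\big\rceil,\qquad K'=\big\lfloor\theta^{-1}\log_m(1/\delta)\big\rfloor .
\]
Squares of levels $K,\dots,K'$ then have diameters in $[\delta^{1/\theta},\delta]$, and
\begin{equation}\label{eq:levels}
\theta K'\le K<K',\qquad K=\theta K'+O(1).
\end{equation}
The \emph{descendants} of $B\in\cB_K$ are the squares $B_{K'}(\ii)$ with $B_K(\ii)=B$. If we replace any members of $\cB_K$ by their descendants, we get an admissible cover of $\Lambda$.

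Suppose that $\theta\ge b$, so that $L(K')\le K$. To specify a descendant of $B$, we choose a map in each of the columns $\jh_{L(K)+1},\dots,\jh_{L(K')}$ of its address, and we append $K'-K$ arbitrary columns. The number of descendants is therefore
\begin{equation}\label{eq:nu}
\nu(B)=M^{K'-K}\prod_{\ell=L(K)+1}^{L(K')}N_{\jh_\ell}.
\end{equation}

\section{Proof of the upper bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ exceed the right-hand side of~\eqref{eq:main}. For each $B\in\cB_K$, use either $B$ or its descendants, whichever costs less. Up to a constant factor, the cost of this cover is
\[
\sum_{B\in\cB_K}\min\big\{m^{-Ks},\ \nu(B)\,m^{-K's}\big\}\le m^{-((1-\lambda)K+\lambda K')s}\sum_{B\in\cB_K}\nu(B)^\lambda ,
\]
because $\min\{x,y\}\le x^{1-\lambda}y^\lambda$. Put $J=L(K')-L(K)$. As $B$ runs through $\cB_K$, the $J$ columns in~\eqref{eq:nu} take every value in $[M]^J$ equally often. Since $\#\cB_{K'}/\#\cB_K=M^{K'-K}(N/M)^J$, this gives
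\[
\sum_{B\in\cB_K}\nu(B)^\lambda=\#\cB_K\cdot M^{\lambda(K'-K)}\Big(\frac1M\sum_{\jh=1}^MN_{\jh}^\lambda\Big)^{J}
=(\#\cB_K)^{1-\lambda}(\#\cB_{K'})^{\lambda}\,e^{-JG(\lambda)} .
\]
By~\eqref{eq:count}, the logarithm of the cost is thus at most
\[
\big((1-\lambda)K+\lambda K'\big)(\dimB\Lambda-s)\log m-JG(\lambda)+O(1).
\]
Substituting $K=\theta K'+O(1)$ and $J=b(1-\theta)K'+O(1)$ turns this into
\[
K'\log m\,\Big[\big(\theta+\lambda(1-\theta)\big)(\dimB\Lambda-s)-\frac{(1-\theta)\,G(\lambda)}{\log n}\Big]+O(1).
\]
The bracket is negative by the choice of $s$, so the cost tends to $0$ as $\delta\to0$.
\end{proof}

It remains to translate this into the notation of~\cite{K}.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
For $\theta>0$ define
\[
\Delta_0(\theta)=\max_{0\le\lambda\le1}\frac{G(\lambda)}{\theta+\lambda}.
\]
As $\theta+\lambda(1-\theta)\le\theta+\lambda$ and $G>0$ on $(0,1)$, Theorem~\ref{thm:main} gives~\eqref{eq:K} with this $\Delta_0$. The claim for $\theta<b$ follows by monotonicity.

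To identify $\Delta_0$, note that $G'(0)=\log(N/M)-\overline{\log\mathbf N}$. Concavity gives $G(\lambda)\le\lambda G'(0)$, so $0<\Delta_0(\theta)<G'(0)$. For any $\Delta\in(0,G'(0))$, the concave function $G(\lambda)-\lambda\Delta$ has positive slope at $0$ and negative slope at $1$. Its supremum, which is $I(\log(N/M)-\Delta)$, is therefore attained in $[0,1]$. Hence~\eqref{eq:Delta} says that
\[
\max_{0\le\lambda\le1}\big\{G(\lambda)-(\theta+\lambda)\Delta\big\}=0,
\]
and this holds precisely when $\Delta=\Delta_0(\theta)$.

Finally, a maximiser of $G(\lambda)/(\theta+\lambda)$ lies in $(0,1)$ and is a zero of $G(\lambda)-(\theta+\lambda)G'(\lambda)$. This expression has $\lambda$-derivative $-(\theta+\lambda)G''(\lambda)>0$. So the maximiser is unique, and it is smooth in $\theta>0$ by the implicit function theorem. Thus $\Delta_0$ is smooth, and the derivative of the bound in~\eqref{eq:K} tends to $\Delta_0(1)/\log n>0$ as $\theta\to1$.
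\end{proof}

\section{Improvements and questions}\label{sec:more}

The proof above gives weight $1-\lambda$ to level $K$ and weight $\lambda$ to level $K'$. Spreading the weight over all admissible levels removes the restriction $\theta\ge b$ and loses nothing.

For a probability vector $q$ on $[M]$, let $H(q)=-\sum q(\jh)\log q(\jh)$ and $E(q)=\sum q(\jh)\log N_{\jh}$. For $x,y\ge0$ set
\[
\Phi(x,y)=\max_q\{xH(q)+yE(q)\}.
\]
This function is Lipschitz. For $x>0$, Gibbs' inequality shows that $\Phi(x,y)=x\log\sum N_{\jh}^{y/x}$, with the maximum attained at $q(\jh)\propto N_{\jh}^{y/x}$.

\begin{prop}\label{prop:all}
For every $\theta\in(0,1)$,
\begin{equation}\label{eq:var}
\dim_\theta\Lambda=\inf_W\frac{\int_0^1\Phi\big(W(u),W(u/b)\big)\,du}{\log m\,\int_0^1W(u)\,du},
\end{equation}
where $W$ ranges over the non-increasing functions on $(0,\infty)$ that equal $1$ on $(0,\theta]$ and $0$ on $(1,\infty)$.
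\end{prop}

The existence of $\dim_\theta\Lambda$, with a more explicit recursive formula, is due to~\cite{BK}. The proof below borrows two further ideas. Finding for each point a level at which its square has large measure goes back to~\cite{Mc} and~\cite[Proposition~4.1]{FFK}. Lower bounds from product measures whose weights change with the level appear in~\cite{DS} and~\cite[Section~2.4]{K}.

\begin{proof}
Let $s_*$ be the infimum in~\eqref{eq:var} and fix $s\ne s_*$. For a probability vector $w=(w_K,\dots,w_{K'})$ put
\[
x_\ell=\sum_{k\ge\ell}w_k,\qquad y_\ell=\sum_{k\ge\ell/b}w_k\le x_\ell,\qquad
\Psi(w)=\sum_{\ell=1}^{K'}\big(\Phi(x_\ell,y_\ell)-x_\ell\,s\log m\big).
\]
By~\eqref{eq:levels}, the function $W(u)=\sum_{k\ge uK'}w_k$ is allowed in~\eqref{eq:var}, and every allowed function is within $O(1/K')$ of one of this form in $L^1$. Moreover, $\Psi(w)/K'$ is a Riemann sum for
\[
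\int_0^1\big(\Phi(W(u),W(u/b))-W(u)\,s\log m\big)\,du .
\]
The integrand has variation $O(1)$, and the integral is Lipschitz in $W\in L^1$. So $\min\Psi/K'$ converges to the infimum of this integral over $W$. Since $\int_0^1W\ge\theta$, there is $c>0$ such that, for small $\delta$,
\[
\min\Psi\le-cK'\ \text{ if }s>s_*,\qquad \min\Psi\ge cK'\ \text{ if }s<s_* .
\]

Given probability vectors $q_1,\dots,q_{K'}$ on $[M]$, choose $i_1,\dots,i_{K'}$ independently, with $\jh_\ell$ distributed by $q_\ell$ and $i_\ell$ uniform in that column. Let $\mu(B)$ be the probability of the address of a square $B$. Then
\[
Y_k:=-\log\mu(B_k(\ii))=-\sum_{\ell\le k}\log q_\ell(\jh_\ell)+\sum_{\ell\le L(k)}\log N_{\jh_\ell},
\]
and exchanging the order of summation gives
\begin{equation}\label{eq:avg}
\sum_kw_k(Y_k-ks\log m)=\sum_{\ell=1}^{K'}\big(-x_\ell\log q_\ell(\jh_\ell)+y_\ell\log N_{\jh_\ell}-x_\ell\,s\log m\big).
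\end{equation}

Suppose that $s>s_*$. Let $w$ minimise $\Psi$, and take $q_\ell(\jh)\propto N_{\jh}^{y_\ell/x_\ell}$, or uniform if $x_\ell=0$. Then~\eqref{eq:avg} equals $\Psi(w)$ for \emph{every} word $\ii$. So each $\ii$ has a level $k\in[K,K']$ with $m^{-ks}\le e^{-cK'}\mu(B_k(\ii))$. These squares form an admissible cover. Since $\mu$ sums to $1$ on each level, its cost is $O(K'e^{-cK'})$. Hence $\overline{\dim}_\theta\Lambda\le s_*$.

Suppose that $s<s_*$. The expectation of~\eqref{eq:avg} is $\sum_\ell(x_\ell H(q_\ell)+y_\ell E(q_\ell)-x_\ell s\log m)$, whose maximum over $(q_\ell)$ is $\Psi(w)$. It is continuous, concave in $(q_\ell)$ and affine in $w$, and both variables range over compact convex sets. For such a function $\max\min=\min\max$, by the minimax theorem~\cite{Si}. So we can choose $(q_\ell)$ with $\mathbb EY_k\ge ks\log m+cK'$ for all $k\in[K,K']$.

Each of the two sums defining $Y_k$ has independent terms of variance $O(1)$. By Kolmogorov's maximal inequality, $\max_k|Y_k-\mathbb EY_k|\le cK'$ with probability $1-O(1/K')$. On this event $\Omega$ we have $\mu(B_k(\ii))\le m^{-ks}$ for all $k\in[K,K']$. Pick a point $z\in\Lambda\cap f_{i_1}\circ\dots\circ f_{i_{K'}}([0,1]^2)$ for each word. A member $U$ of an admissible cover has $|U|\asymp m^{-k}$ for some $k\in[K,K']$, and it meets $O(1)$ squares of that level. Thus $\mathbb P(\Omega\cap\{z\in U\})=O(|U|^s)$. Summing over $U$, as in~\cite[Proposition~2.2]{FFK}, bounds the cost away from $0$. Hence $\underline{\dim}_\theta\Lambda\ge s_*$.
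\end{proof}

\begin{remark}\label{rem:sharp}
For $\theta\ge b$, the numerator in~\eqref{eq:var} is
\[
b\theta\log N+b\int_\theta^1\log\sum_{\jh}N_{\jh}^{W(u)}\,du+\Big(\int_0^1W-b\Big)\log M .
\]
By Jensen's inequality, it does not increase if $W$ is replaced on $(\theta,1]$ by its mean $\lambda$. The quotient then equals the right-hand side of~\eqref{eq:main}. So Theorem~\ref{thm:main} is an equality for the best $\lambda$.
\end{remark}

\begin{remark}
The lower bound of~\cite{K} also follows. Put $h=H+E$ and suppose that $h(p)\ge h(q)$. Test the maximum defining $\Phi$ with $p$ for $u\le b\theta$ and with $q$ for $u>b\theta$. The numerator in~\eqref{eq:var} is then at least $b\theta(h(p)-h(q))+(H(q)+bE(q))\int_0^1W$. Since $\int_0^1W\le1$,
\[
\dim_\theta\Lambda\ge\frac{\theta h(p)+(1-\theta)h(q)}{\log n}+(1-b)\frac{H(q)}{\log m}.
\]
For $0<\theta<1$, \cite[Theorem~1.4]{K} is the case
\[
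p(\jh)=\tau N_{\jh}/N+(1-\tau)\hat q(\jh),\qquad q(\jh)=\tau/M+(1-\tau)\hat q(\jh),
\]
where $\hat q(\jh)\propto N_{\jh}^b$ and $\tau=\theta^t$ with $t>0$. For these vectors Gibbs' inequality gives $h(p)-h(q)\ge\sum(p(\jh)-q(\jh))\log(N_{\jh}/p(\jh))$. This is non-negative, because both factors are non-decreasing in $N_{\jh}$ and the first sums to zero. At $\theta=0$ and $\theta=1$ that theorem reduces to the formulae of~\cite{Be,Mc}.
\end{remark}

\subsection*{Questions}
We have not carried out the minimisation in~\eqref{eq:var} for $\theta<b$. Does it lead quickly to the recursion in~\cite[Theorem~2.1]{BK}? Is there a similar average over scales for Gatzouras--Lalley carpets, where the shape of an approximate square depends on its address?

\end{document}
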